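\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\rb{\mathbb R}
\def\nb{\mathbb N}
\def\zb{\mathbb Z}
\def\cQ{\mathcal Q}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title{\Large\bf Uniform asymptotics for alternating sums over polynomial values, inverse theta functions and $k$-ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Zhou derived their asymptotic formulas for inverse theta functions from an expansion of $\sum_{r\ge1}(-1)^{r-1}f(X-ar^2-br)$, in which $a$ is fixed, $b=o(X^{3/4})$, and $f$ has an expansion of Hardy--Ramanujan type. We prove a remainder estimate that holds for polynomials of any degree and needs no growth hypothesis on $f$. It gives one complete expansion, uniform in both $a$ and $b$. We also find a necessary and sufficient condition on $f$ for the resulting logistic laws. As applications, we obtain the asymptotics of Garvan's $k$-rank function $N_k(m,n)$ for all $k$ and $m$ with a sharp error term, the exact range of $k$ and $m$ in which Dyson's formula and its two companions hold, and uniform asymptotics for products of inverse theta functions.
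\end{abstract}

\section{Introduction and statement of results}
\subsection{Background}

Let $|q|<1$ and $(x)_\infty=\prod_{j\ge0}(1-xq^j)$. For $c\in\nb$ define $p_c(n)$ by $\sum_n p_c(n)q^n=(q)_\infty^{-c}$, so that $p=p_1$ is the partition function. Up to an elementary factor and a power of $(q)_\infty$, the inverse of the Jacobi theta function is
\[
\frac{(q)_\infty^{2-c}}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}=\sum_{m\in\zb}\sum_{n\ge0}a_{m,c}(n)\zeta^mq^n .
\]
For $c=1$ this is the generating function of the crank of partitions. For $c\ge3$ its coefficients are Betti numbers of Hilbert schemes of points on rational surfaces; see \cite{BM}. They can be read off from the identity (see Garvan \cite{G1})
\begin{equation}\label{lerch}
\frac{(q)_\infty^{2}}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}=\sum_{m\in\zb}\zeta^m\sum_{r\ge1}(-1)^{r-1}q^{r(r-1)/2+|m|r}(1-q^r).
\end{equation}

The following notation covers these coefficients and their relatives. For a sequence $f$ that vanishes at negative integers, and for integers $J,m\ge0$ and $k\ge1$, put
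\begin{equation}\label{Idef}
\sum_{n\ge0}I_k^J(f;m,n)q^n=\bigg(\sum_{n\ge0}f(n)q^n\bigg)\sum_{r\ge1}(-1)^{r-1}q^{(k-\frac12)r^2+(m-\frac12)r}(1-q^r)^J .
\end{equation}
For $f=p_c$ and $k=1$, the cases $J=0,1,2$ are $\sum_{i\ge m}a_{i,c}(n)$, $a_{m,c}(n)$ and $a_{m,c}(n)-a_{m+1,c}(n)$. These are the numbers $j_{-m,c}(n)$, $a_{m,c}(n)$ and $b_{m,c}(n)$ of \cite{LZ}. For $f=p$, the case $J=1$ is Garvan's function $N_k(\pm m,n)$. It gives the crank for $k=1$ and Dyson's rank for $k=2$. For $k\ge2$ it counts the partitions of $n$ with at least $k-1$ successive Durfee squares and $k$-rank $m$ \cite{G2}.

Dyson \cite{Dy} conjectured that
\begin{equation}\label{dyson}
N_1(m,n)\sim\frac{\pi}{4\sqrt{6n}}\sech^2\left(\frac{\pi m}{2\sqrt{6n}}\right)p(n),
\end{equation}
and asked for the range of validity and the error term. Bringmann and Manschot \cite{BM} treated $a_{m,c}(n)$ for fixed $m$. Bringmann and Dousse \cite{BD} proved \eqref{dyson} for $|m|\le\sqrt n\log n/(\pi\sqrt6)$, and Dousse and Mertens \cite{DM} did the same for the rank. Larger $m$ were studied by Parry and Rhoades \cite{PR} and by Zhou \cite{Z1}, who showed that \eqref{dyson} holds exactly when $m=o(n^{3/4})$.

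Liu and Zhou \cite{LZ} placed these results in a general setting. They considered locally bounded functions $f$ that vanish for $x<0$ and have an asymptotic expansion
\begin{equation}\label{fdef}
f(x)\sim\frac{e^{\beta\sqrt x}}{x^{\alpha}}\sum_{j\ge0}\frac{\gamma_j}{x^{j/2}}\qquad(x\to+\infty),\qquad \beta,\gamma_0>0 .
\end{equation}
Sequences are allowed when only integer arguments occur. By \cite{RZ}, $p_c$ is an example, with $\beta=2\pi\sqrt{c/6}$. Their main theorem \cite[Theorem 1.7]{LZ} is a complete expansion of
\[
S_f(a,b;X)=\sum_{r\ge1}(-1)^{r-1}f(X-ar^2-br)
\]
for fixed $a>0$ and for $b=o(X^{3/4})$ bounded below. A different expansion \cite[Theorem 1.8]{LZ}, again for fixed $a$, covers larger $b$. To state the consequences, write
\begin{equation}\label{par}
\delta=\frac{\beta}{2\sqrt n},\qquad u=\Big(k-\frac12\Big)\delta,\qquad v=\Big(m+\frac{J-1}2\Big)\delta,\qquad \ell=n-k-m+1,
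\end{equation}
and $\Lambda_J(v)=(-\partial_v)^J(1+e^v)^{-1}$. For the two families above, \cite[Theorems 1.1 and 1.3]{LZ} give the logistic laws
\begin{equation}\label{law}
I_k^J(f;m,n)\sim\delta^Jf(n)\Lambda_J(v)\qquad(J=0,1,2)
\end{equation}
for fixed $k$ and $m=o(n^{3/4})$, with relative error $O((n+m^2)n^{-3/2})$. The case $J=1$ contains \eqref{dyson}.

Zhou \cite{Z2} later gave a simpler complete expansion of $N_k(m,n)$ and proved eventual log-concavity for each $k$. Explicit estimates for $k=1,2$ were obtained by Mao, Shi and Zhu \cite{MSZ} and by Mao and Shi \cite{MS} in their proofs of the log-concavity conjectures for the crank and the rank. In these papers the quadratic coefficient is fixed. We remove this restriction, and we determine what can replace the hypothesis \eqref{fdef}.

\subsection{Main results}

When $k$ grows, $\Lambda_J$ has to be replaced by a false theta function. Put
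\[
\Theta_J(u,v)=\sum_{r\ge1}(-1)^{r-1}r^Je^{-ur^2-vr},\qquad \Psi_J(u,v)=e^{u+v}\Theta_J(u,v),
\]
and $\nabla f(n)=f(n)-f(n-1)$. Our first result places no restriction on $k$ or $m$.

\begin{theorem}\label{thA}
Let $f$ satisfy \eqref{fdef}, let $J\in\nb_0$, and use the notation \eqref{par}. For all sufficiently large $n$, uniformly for all $k\ge1$ and $m\ge0$,
\begin{equation}\label{eqA}
I_k^J(f;m,n)=\nabla^Jf(\ell)\left(\Psi_J(u,v)+O(n^{-1/2})\right).
\end{equation}
If $J\le2$, then $\Psi_J(u,v)>0$ and, with the same uniformity,
\begin{equation}\label{eqA2}
I_k^J(f;m,n)=\nabla^Jf(\ell)\,\Psi_J(u,v)\times
\begin{cases}1+O(n^{-1/2}),&J=0,1,\\ 1+O(n^{-1/2}\log^2n),&J=2.\end{cases}
\end{equation}
In none of these estimates can $O$ be replaced by $o$.
\end{theorem}

\begin{remark}\label{remfix}
For fixed $k$ and $J\le2$ the proof gives, for all $m\ge0$,
\[
I_k^J(f;m,n)=\nabla^Jf(\ell)\,e^v\Lambda_J(v)\left(1+O(n^{-1/2})\right).
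\]
In this form, the formulas of \cite[Theorems 1.1 and 1.3]{LZ} lose both the condition $m=o(n^{3/4})$ and the term $m^2n^{-3/2}$ in the error.
\end{remark}

We can now answer Dyson's question about the range in both parameters.

\begin{theorem}\label{thB}
Let $f$ satisfy \eqref{fdef}, let $J\in\{0,1,2\}$, and let $k_n\ge1$ and $m_n\ge0$ be integers. Then \eqref{law} holds as $n\to\infty$, uniformly for $1\le k\le k_n$ and $0\le m\le m_n$, if and only if $m_n=o(n^{3/4})$ and
\begin{align*}
&k_n=o(\sqrt n)&&\text{when }J=0,1,\\
&\frac{2\pi^2\sqrt n}{\beta(2k_n-1)}-\log n-5\log\log n\to+\infty&&\text{when }J=2.
\end{align*}
\end{theorem}

\begin{remark}
Thus Dyson's formula holds for $N_k(m,n)$ up to $k=o(\sqrt n)$, while the formula for $N_k(m,n)-N_k(m+1,n)$ already breaks down at $k\sim\pi\sqrt{6n}/(2\log n)$. If $k\delta\to u<\infty$, then by \eqref{quot} below the $k$-rank, multiplied by $\delta$, has the limiting density $\Theta_1(u,|v|)/(2\Theta_0(u,0))$. For $u=0$ this is the logistic density of \cite{DJR}. For $u>0$ it has a corner at $v=0$, of size about $u^{-5/2}e^{-\pi^2/(4u)}$ when $u$ is small. This corner causes the early breakdown, and no expansion in powers of $u$ detects it.
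\end{remark}

The method also applies to products of inverse theta functions. For $\mathbf m\in\zb^d$ let $a_{\mathbf m,c}(n)$ be the coefficient of $\zeta_1^{m_1}\cdots\zeta_d^{m_d}q^n$ in
\[
(q)_\infty^{2d-c}\prod_{i=1}^d(\zeta_iq)_\infty^{-1}(\zeta_i^{-1}q)_\infty^{-1}.
\]

\begin{theorem}\label{thC}
Fix $c,d\in\nb$. Put $\ell=n-\sum_i|m_i|$ and $\delta=\pi\sqrt{c/(6\ell)}$. As $\ell\to\infty$, uniformly for all $\mathbf m\in\zb^d$,
\[
a_{\mathbf m,c}(n)=\delta^dp_c(\ell)\prod_{i=1}^d\left(1+e^{-|m_i|\delta}\right)^{-2}\left(1+O(\ell^{-1/2})\right).
\]
\end{theorem}

For example, let $h^{s,t}$ be the Hodge numbers of the Hilbert scheme of $n$ points on a K3 surface. By the formula of G\"ottsche and Soergel \cite{GS}, they vanish for odd $s+t$, and otherwise equal $a_{\mathbf m,24}(n)$ with $\mathbf m=(\frac{s+t}2-n,\frac{s-t}2)$. Hence, for even $s+t$, as $\ell=\min(s,t,2n-s,2n-t)\to\infty$,
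\[
h^{s,t}=\frac{4\pi^2\ell^{-1}p_{24}(\ell)\left(1+O(\ell^{-1/2})\right)}{\big(1+e^{-\pi|s+t-2n|/\sqrt\ell}\big)^2\big(1+e^{-\pi|s-t|/\sqrt\ell}\big)^2}.
\]
The one-variable specialization given by the $\chi_y$-genus was studied by Manschot and Zapata Rol\'on \cite{MZ}.

\medskip

We turn to the general theorems, which are the main results of this paper. The first replaces both expansions of Liu and Zhou by a single one that is also uniform in $a$.

\begin{theorem}\label{thD}
Let $f$ satisfy \eqref{fdef}, and fix $P\in\nb$ and $B>0$. For $a>0$ and $b,X\in\rb$ put
\[
\mu=\min_{r\in\nb}(ar^2+br),\quad Y=X-\mu,\quad \delta=\frac{\beta}{2\sqrt Y},\quad T(z)=\sum_{r\ge1}(-1)^{r-1}e^{-(ar^2+br-\mu)z}.
\]
As $Y\to\infty$, uniformly for all $a\ge Y^{-B}$ and all $b\in\rb$,
\[
\frac{S_f(a,b;X)}{f(Y)}=\sum_{j=0}^{2P-2}C_j(Y)\,\delta^jT^{(j)}(\delta)+O(Y^{-P/2}).
\]
Here $\delta^jT^{(j)}(\delta)\ll1$. The coefficients $C_j(Y)\ll Y^{-\lceil j/2\rceil/2}$, given by \eqref{Cdef} with $F$ as in Lemma \ref{lemF}, do not depend on $a$ or $b$, and $C_0=1$. If $b\ge-2a$, then $T(\delta)=\Psi_0(a\delta,b\delta)\in[\frac12,1]$.
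\end{theorem}

\begin{remark}
Hypothesis \eqref{fdef} allows the single term $f(Y)$ to be changed by any relative amount that decays faster than all powers of $Y$. So Theorem \ref{thD} gives $S_f(a,b;X)$ as accurately as \eqref{fdef} determines it. For very negative $b$ the main terms can be smaller than the error, and the theorem is then an upper bound. The condition $a\ge Y^{-B}$ is necessary; see Remark \ref{rema}.
\end{remark}

Theorem \ref{thD} comes from an inequality with no growth hypothesis. Let $\cQ_D$ be the set of real polynomials $Q$ with $1\le\deg Q\le D$ and $Q(r)\ge0$ for all $r\in\nb$. For polynomials with positive leading coefficient the last condition is only a normalization, since a constant can be moved into $X$. Let $M(Q)$ be the least $M\in\nb$ with $Q^{(i)}(M)\ge0$ for all $i\ge1$. Put
\[
S_f^J(Q;X)=\sum_{r\ge1}(-1)^{r-1}r^Jf(X-Q(r)),\qquad T_{Q,J}(z)=\sum_{r\ge1}(-1)^{r-1}r^Je^{-zQ(r)}.
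\]

\begin{theorem}\label{thE}
Let $J\in\nb_0$ and $D\in\nb$. There is a constant $C=C(J,D)$ with the following property. For every integer $N>J$, every $F\in C^N(\rb)$ that vanishes near $-\infty$, and all $Q\in\cQ_D$, $X\in\rb$ and $\delta>0$,
\begin{multline*}
\bigg|S_F^J(Q;X)-\sum_{j<N}\frac{T_{Q,J}^{(j)}(\delta)}{j!}\big((\partial-\delta)^jF\big)(X)\bigg|\\
\le C\,M(Q)^J\,\delta^{1-N}\int_0^\infty(N+\delta t)^J\left|\big((\partial-\delta)^NF\big)(X-t)\right|dt .
\end{multline*}
\end{theorem}

Call $F\in C^\infty(\rb)$ \emph{admissible} if $F=0$ on $(-\infty,0]$ and, for large $x$, $F=e^\phi$ with
\[
\lambda(x):=x\phi'(x)\to+\infty,\qquad \phi^{(j)}(x)\ll_j\lambda(x)x^{-j}\quad(j\ge1).
\]
This allows growth such as $\exp(\log^2x)$, $\exp(\sqrt{x/\log x})$, or $\exp(x^\tau)$ with any $\tau>0$.

\begin{theorem}\label{thF}
Let $F$ be admissible. Let $f$ be locally bounded, vanish for $x<0$, and satisfy $f(x)=F(x)(1+O(x^{-A}))$ as $x\to\infty$ for every $A$. Fix $J\in\nb_0$, $D,P\in\nb$ and $B>0$. Let $\delta=\phi'(X)+O(1/X)$ and
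\begin{equation}\label{Cdef}
C_j(X)=\frac{\big((\partial-\delta)^jF\big)(X)}{j!\,\delta^jF(X)}.
\end{equation}
Then $C_j(X)\ll\lambda(X)^{-\lceil j/2\rceil}$, $\delta^jT_{Q,J}^{(j)}(\delta)\ll M(Q)^J$, and
\[
\frac{S_f^J(Q;X)}{F(X)}=\sum_{j=0}^{2P-2}C_j(X)\,\delta^jT_{Q,J}^{(j)}(\delta)+O\left(M(Q)^J\lambda(X)^{-P}\right)
\]
as $X\to\infty$. This is uniform over all $Q\in\cQ_D$ for which $Q(r)\le X$ has at most $X^B$ solutions $r\in\nb$. If $f=F$, it is uniform over all of $\cQ_D$.
\end{theorem}

For the leading terms, no asymptotic expansion of $f$ is needed. The last theorem gives the exact condition. It also shows that the logistic laws for one $k$ and a central range of $m$ force the general law for all $k$ and $m$.

\begin{theorem}\label{thG}
Let $\delta_n>0$ satisfy $\delta_n\to0$ and $1/\delta_n-1/\delta_{n-1}\to0$. Let $f:\zb\to\rb$ vanish for $n<0$ and be positive for large $n$. The following are equivalent.
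\begin{enumerate}
\item[\rm(a)] For each $j\ge1$, $\nabla^jf(n)\sim\delta_n^jf(n)$ as $n\to\infty$.
\item[\rm(b)] There is a $k\ge1$ such that, for each $J\ge0$ and $V>0$,
\[
I_k^J(f;m,n)=\delta_n^Jf(n)\left(\Lambda_J(m\delta_n)+o(1)\right)
\]
as $n\to\infty$, uniformly for $0\le m\le V/\delta_n$.
\item[\rm(c)] For each $J\ge0$,
\[
I_k^J(f;m,n)=\delta_\ell^Jf(\ell)\left(\Psi_J(k\delta_\ell,m\delta_\ell)+o(1)\right)
\]
as $\ell=n-k-m+1\to\infty$, uniformly for all $k\ge1$ and $m\ge0$.
\end{enumerate}
For a given $J$, the formula in {\rm(c)} needs {\rm(a)} only for $j\le2J+1$, and this number is best possible. Indeed, for $\delta_n=\pi/\sqrt{6n}$ there is a sequence $f(n)=p(n)(1+O(n^{-J/2-1/4}))$ that satisfies {\rm(a)} for $j\le2J$ and violates that formula at $k=1$, $m=0$.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec2} contains estimates for admissible functions, for alternating sums and for $\Psi_J$. Theorems \ref{thD}--\ref{thF} are proved in Section \ref{sec3} and Theorem \ref{thG} in Section \ref{sec4}. Theorems \ref{thA}--\ref{thC} are deduced in Section \ref{sec5}.

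\paragraph{Notations.} We write $\nb=\{1,2,\dots\}$, $\nb_0=\nb\cup\{0\}$ and $\Delta h(x)=h(x+1)-h(x)$. The symbol $\partial$ denotes differentiation, and $\delta$ is held constant in $\partial\pm\delta$. We write $A\asymp B$ for $A\ll B\ll A$. Implied constants may depend on $f$, $F$ and fixed parameters such as $J$ and $D$. They never depend on the coefficients of $Q$, or on $k$ and $m$ unless these are said to be fixed.

\section{Preliminaries}\label{sec2}

We take two ideas from \cite{LZ}: expanding $f(X-t)$ around an exponential, and using Euler's transformation on alternating sums. Normalizing by the largest term was used for large $m$ in \cite{Z1} and \cite[Theorem 1.8]{LZ}. Liu and Zhou go on to expand the false theta function in powers of $a\delta$, which is only useful when $a\delta$ is small. We leave it unexpanded and rely on Proposition \ref{key}. For a single polynomial, that proposition amounts to the boundedness of certain Riesz means, in the spirit of Hardy's second theorem of consistency \cite{Ha}. What matters here is that it is uniform in the coefficients.

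\subsection{Shifts of an admissible function}

Let $F$ be admissible. Since $\phi''/\phi'\ll1/x$, we have $\lambda(x)\le x^{O(1)}$. Since $\lambda\to\infty$, each function $x^{-A}F(x)$ is eventually increasing. So for $f$ as in Theorem \ref{thF}, every $A$ and large $X$,
\begin{equation}\label{rough}
\sup_{x\le X}|f(x)-F(x)|\ll_AX^{-A}F(X).
\end{equation}

\begin{lemma}\label{lemshift}
Let $F$ be admissible, $N\in\nb_0$ and $\delta=\phi'(X)+O(1/X)$. There is an $\varepsilon>0$ such that, for large $X$ and all $t\ge0$,
\[
\big((\partial-\delta)^NF\big)(X-t)\ll\delta^N\lambda(X)^{-\lceil N/2\rceil}e^{-\varepsilon\delta t}F(X).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(X)\sim\delta X$. From $\phi''/\phi'\ll1/x$ we get $\phi'\asymp\delta$ on $[X/2,X]$. Choose $\varepsilon$ so that $\phi'\ge4\varepsilon\delta$ there.

Let $t\le X/2$, so that $F(X-t)\le e^{-4\varepsilon\delta t}F(X)$. With $\psi(x)=\phi(x)-\delta x$ we have $(\partial-\delta)^NF=Fe^{-\psi}\partial^Ne^\psi$. This is $F$ times a fixed linear combination of products $\psi^{(j_1)}\cdots\psi^{(j_s)}$ with $j_i\ge1$ and $\sum j_i=N$. At the point $X-t$,
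\[
\psi'\ll(1+\delta t)\delta\lambda^{-1},\qquad \psi^{(j)}\ll\delta^j\lambda^{1-j}\quad(j\ge2).
\]
Thus $\psi^{(j)}\ll(1+\delta t)\delta^j\lambda^{-\lceil j/2\rceil}$ for all $j\ge1$, and the estimate follows in this range.

For large $x$ we have $F^{(j)}\ll F(\phi')^j$. The right side is eventually increasing, since its logarithmic derivative is $(\lambda(x)+O(1))/x$. Therefore
\[
\sup_{x\le X/2}|F^{(j)}(x)|\ll\delta^jF(X/2)\le\delta^je^{-2\varepsilon\delta X}F(X).
\]
This settles the range $X/2\le t\le X$, where $e^{-2\varepsilon\delta X}\ll\lambda^{-N}e^{-\varepsilon\delta t}$. For $t>X$ the left side of the estimate vanishes.
\end{proof}

\begin{lemma}\label{lemF}
Let $f$ satisfy \eqref{fdef}, and put $\delta=\beta/(2\sqrt X)$. There is an $F$ with $f=F(1+O(x^{-A}))$ for every $A$, such that for each $J\in\nb_0$ the function $F^{(J)}$ is admissible and has logarithmic derivative $\delta+O(1/X)$ at $X$. Moreover $F^{(J)}(X)=\delta^JF(X)(1+O(\delta))$, and the coefficients \eqref{Cdef} of $F^{(J)}$ satisfy
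\begin{equation}\label{C12}
C_1(X)=-\frac{2\alpha+J}{\beta\sqrt X}+O\Big(\frac1X\Big),\qquad C_2(X)=-\frac1{2\beta\sqrt X}+O\Big(\frac1X\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Borel's lemma there is an $h\in C^\infty(\rb)$ with Taylor series $\sum\gamma_jy^j$ at $0$. Take a smooth $F$ that vanishes for $x\le0$ and equals $e^{\beta\sqrt x}x^{-\alpha}h(x^{-1/2})$ for $x\ge1$. Then $\phi=\beta\sqrt x-\alpha\log x+\log h(x^{-1/2})$ for large $x$. So $F$ is admissible, with
\[
\phi'(X)=\delta-\alpha/X+O(X^{-3/2}),\qquad\phi''(X)=-\tfrac14\beta X^{-3/2}+O(X^{-2}).
\]
Since $C_1=(\phi'-\delta)/\delta$ and $C_2=(\phi''+(\phi'-\delta)^2)/(2\delta^2)$, this proves the case $J=0$. The function $F^{(J)}$ has the same form as $F$, with $\alpha+J/2$ in place of $\alpha$ and $(\beta/2)^J\gamma_0$ in place of $h(0)$.
\end{proof}

\subsection{A uniform bound for alternating sums}

For $K\in\nb$ let $\cG_K$ be the space of $g\in C^K[0,\infty)$ such that $g,g',\dots,g^{(K)}$ decay faster than every power. Put
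\[
\|g\|_K=\frac1{(K-1)!}\int_0^\infty t^{K-1}|g^{(K)}(t)|\,dt .
\]
This norm is unchanged by dilations, and it does not increase when $g$ is replaced by $g(s+\cdot)$ with $s\ge0$. From $|g^{(j)}(t)|\le\int_t^\infty|g^{(j+1)}|$ we obtain
\begin{equation}\label{chain}
\sup|g|\le\|g\|_1\le\|g\|_2\le\dots\le\|g\|_K .
\end{equation}

\begin{proposition}\label{key}
For $Q\in\cQ_D$ and $g\in\cG_{J+1}$,
\[
\sum_{r\ge1}(-1)^{r-1}r^Jg(Q(r))\ll M(Q)^J\|g\|_{J+1},
\]
where the implied constant depends only on $J$ and $D$.
\end{proposition}

\begin{proof}
Let $R\neq0$ be a polynomial of degree at most $D$ with nonnegative coefficients and $R(0)=0$. Let $0\le i\le J$ and $h(x)=x^ig(R(x))$. We first show that
\begin{equation}\label{mono}
\sum_{r\ge0}(-1)^rh(r)\ll\|g\|_{i+1}.
\end{equation}
Euler's transformation gives
\[
\sum_{r\ge0}(-1)^rh(r)=\sum_{j=0}^i\frac{(-1)^j}{2^{j+1}}\Delta^jh(0)+\Big(-\frac12\Big)^{i+1}\sum_{r\ge0}(-1)^r\Delta^{i+1}h(r).
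\]
The finite sum is $O(\sup|g|)$. Since $\Delta^{i+1}h(r)$ is the integral of $h^{(i+1)}(r+s_0+\dots+s_i)$ over $[0,1]^{i+1}$, the last series is at most $\int_0^\infty|h^{(i+1)}|$ in absolute value.

The coefficients of $R$ are nonnegative, so for $x>0$
\[
0\le x^jR^{(j)}(x)\le D^jR(x),\qquad R(x)\le xR'(x).
\]
By the chain rule, $x^j(g\circ R)^{(j)}\ll\sum_{l=1}^jR^l|g^{(l)}(R)|$ for $1\le j\le i+1$. In Leibniz's formula for $h^{(i+1)}$, the term in which all derivatives fall on $x^i$ vanishes. Hence
\[
h^{(i+1)}(x)\ll\sum_{j=1}^{i+1}x^{j-1}\left|(g\circ R)^{(j)}(x)\right|\ll R'(x)\sum_{l=1}^{i+1}R(x)^{l-1}\left|g^{(l)}(R(x))\right| .
\]
Integrating, substituting $t=R(x)$ and using \eqref{chain} proves \eqref{mono}.

Now let $M=M(Q)$. In the terms with $r\ge M$ write $r=M+x$ and expand $(M+x)^J$. Apply \eqref{mono} to $R(x)=Q(M+x)-Q(M)$ and the function $g(Q(M)+\cdot)$. These terms contribute $O(M^J\|g\|_{J+1})$.

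For the other terms, split $\nb$ into at most $D$ intervals on which $Q$ is monotone. On any subinterval of one of them, pairing consecutive terms gives $|\sum(-1)^rg(Q(r))|\le\|g\|_1+\sup|g|$. So every partial sum of $\sum(-1)^rg(Q(r))$ is at most $2D\|g\|_1$ in absolute value. By partial summation, the terms with $r<M$ contribute $O(M^J\|g\|_1)$.
\end{proof}

The factor $M(Q)^J$ is needed, as $Q(r)=A(r-M)^2$ with $A\to\infty$ shows.

\begin{corollary}\label{multi}
Let $Q_1,\dots,Q_d\in\cQ_D$ with all $M(Q_i)=1$, and let $g\in\cG_{2d}$. Then
\[
\sum_{r_1,\dots,r_d\ge1}\bigg(\prod_{i=1}^d(-1)^{r_i-1}r_i\bigg)g\big(Q_1(r_1)+\dots+Q_d(r_d)\big)\ll_{d,D}\|g\|_{2d}.
\]
\end{corollary}

\begin{proof}
The case $d=1$ is Proposition \ref{key}. For $d\ge2$ put $G(s)=\sum_r(-1)^{r-1}r\,g(s+Q_d(r))$. The proposition gives $G^{(2d-2)}(s)\ll\int_0^\infty t|g^{(2d)}(s+t)|\,dt$. Hence $\|G\|_{2d-2}\ll\|g\|_{2d}$, and we apply the case $d-1$ to $G$.
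\end{proof}

\subsection{Uniform estimates for a false theta function}

Let $\Omega=\{(u,v):u\ge0,\ 2u+v\ge0\}$ and $\kappa(u)=\Theta_2(u,0)$. The positivity argument below uses the classical subordination formula. It is related to the representation of the logistic law as a scale mixture of normal laws \cite{AM}.

\begin{lemma}\label{lemth}
\begin{enumerate}
\item[\rm(i)] The function $\Psi_J-1$ and each of its partial derivatives extend continuously to $\Omega$ and are $O(e^{-3u-v})$ there. For $v\ge0$ we have $\Theta_J(0,v)=\Lambda_J(v)$.
\item[\rm(ii)] For $u>0$ we have $\kappa(u)>0$. For each $j\in\nb_0$, as $u\to0^+$,
\[
\kappa^{(j)}(u)\sim\frac14\Big(\frac\pi u\Big)^{5/2}\Big(\frac{\pi^2}{4u^2}\Big)^je^{-\pi^2/(4u)}.
\]
\item[\rm(iii)] On $\Omega$ we have $\frac12\le\Psi_0\le1$. For $u,v\ge0$ we have $\Psi_1\asymp1$, and
\[
\Psi_2\asymp\kappa(u)+v\quad\text{if }\max(u,v)\le1,\qquad\Psi_2\asymp1\quad\text{otherwise}.
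\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(u,v)\in\Omega$ be nonzero and $Q(r)=u(r^2-1)+v(r-1)$. Then $Q\in\cQ_2$ and $M(Q)=1$. Proposition \ref{key} with $g(t)=e^{-t}$ gives $\Psi_J\ll1$. For $3u+v\ge1$ we estimate termwise, using $Q(r)\ge(3u+v)(r-1)$. Together these give $\Psi_J=1+O(e^{-3u-v})$. The identities
\[
\partial_v\Psi_J=\Psi_J-\Psi_{J+1},\qquad\partial_u\Psi_J=\Psi_J-\Psi_{J+2}
\]
give the bounds for the derivatives. All these functions are therefore Lipschitz, so they extend to the origin. The formula for $u=0$ comes from the geometric series. In particular
\begin{equation}\label{origin}
\Theta_0(0,0)=\tfrac12,\quad\Theta_1(0,0)=\tfrac14,\quad\Theta_2(0,0)=0,\quad\Theta_3(0,0)=-\tfrac18 .
\end{equation}

(ii) By Gauss's product formula and Poisson summation,
\[
\theta(u):=\sum_{r\in\zb}(-1)^re^{-ur^2}=\prod_{j\ge1}\tanh\frac{ju}2=\sqrt{\frac\pi u}\sum_{j\in\zb}e^{-\pi^2(j+1/2)^2/u}.
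\]
We have $\Theta_0(u,0)=(1-\theta(u))/2$ and $\kappa=\theta'/2$. The product shows that $\kappa>0$. Differentiating the last series gives the asymptotics.

(iii) For $v>0$ we have $e^{-vr}=\int_0^\infty e^{-sr^2}w_v(s)\,ds$, where $w_v(s)=v(4\pi s^3)^{-1/2}e^{-v^2/(4s)}$. Hence
\[
\Theta_2(u,v)=\int_0^\infty\kappa(u+s)w_v(s)\,ds>0\qquad(u\ge0,\ v>0).
\]
Since $\Theta_J(u,v)=\int_v^\infty\Theta_{J+1}(u,y)\,dy$, it follows that $\Theta_1>0$ and $0<\Theta_0(u,v)\le\Theta_0(u,0)\le\frac12$ for $u,v\ge0$. The identity $\Psi_0(u,v)=1-\Theta_0(u,2u+v)$ now gives the first claim.

By \eqref{origin}, near the origin $\Theta_2(u,v)=\kappa(u)+v\left(\frac18+O(u+v)\right)$. The remaining claims follow from this, positivity and compactness, because $\Psi_J\to1$ at infinity.
\end{proof}

\section{Asymptotic expansion for alternating sums over polynomial values}\label{sec3}

\subsection{The proof of Theorem \ref{thE}}

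We need Taylor's formula around an exponential, with the remainder measured in $\|\cdot\|_K$.

\begin{lemma}\label{taylor}
Let $N\ge K\ge1$, $g\in\cG_N$ and $\delta>0$. Put
\[
\rho(t)=g(t)-e^{-\delta t}\sum_{j<N}\frac{t^j}{j!}\big((\partial+\delta)^jg\big)(0).
\]
Then
\[
\|\rho\|_K\le4^K\delta^{1-N}\int_0^\infty(N+\delta s)^{K-1}\left|\big((\partial+\delta)^Ng\big)(s)\right|ds .
\]
\end{lemma}

\begin{proof}
After a dilation we may assume $\delta=1$. Put $h=(\partial+1)^Ng$. The function $e^t\rho(t)$ has $N$-th derivative $e^th(t)$, and its lower derivatives vanish at $0$. So for $1\le\nu\le N$,
\[
\big((\partial+1)^{N-\nu}\rho\big)(t)=\int_0^t\frac{(t-s)^{\nu-1}e^{-(t-s)}}{(\nu-1)!}h(s)\,ds .
\]
For $j<K$, the $j$-th moment of the density $y^{\nu-1}e^{-y}/(\nu-1)!$ is $\nu(\nu+1)\cdots(\nu+j-1)\le(2N)^j$. Consequently
\[
\int_0^\infty t^{K-1}\left|(\partial+1)^i\rho\right|dt\le\int_0^\infty(s+2N)^{K-1}|h(s)|\,ds
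\]
for $0\le i<N$. This also holds for $i=N$, since $(\partial+1)^N\rho=h$. Now use $\partial^K=\sum_i\binom Ki(-1)^{K-i}(\partial+1)^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
Take $g(t)=F(X-t)$ and $K=J+1$ in Lemma \ref{taylor}. We have $((\partial+\delta)^jg)(t)=(-1)^j((\partial-\delta)^jF)(X-t)$ and
\[
\sum_{r\ge1}(-1)^{r-1}r^J(-Q(r))^je^{-\delta Q(r)}=T_{Q,J}^{(j)}(\delta).
\]
So the difference to be estimated is $\sum_r(-1)^{r-1}r^J\rho(Q(r))$. Proposition \ref{key} and Lemma \ref{taylor} give the stated bound.
\end{proof}

\subsection{The proofs of Theorems \ref{thF} and \ref{thD}}

\begin{proof}[Proof of Theorem \ref{thF}]
Write $M=M(Q)$ and $\lambda=\lambda(X)$. The bound for $C_j$ is Lemma \ref{lemshift} at $t=0$. The bound for $\delta^jT_{Q,J}^{(j)}(\delta)$ is Proposition \ref{key} for $g(t)=(\delta t)^je^{-\delta t}$, whose norm does not depend on $\delta$.

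Apply Theorem \ref{thE} with $N=\max(2P-1,J+1)$. By Lemma \ref{lemshift}, the remainder is $O(M^J\lambda^{-P}F(X))$. So is each term with $2P-1\le j<N$. This proves the case $f=F$.

In general, suppose that $Q(r)\le X$ has at most $X^B$ solutions. As $Q$ increases on $[M,\infty)$, they all satisfy $r\le M+X^B$. By \eqref{rough},
\[
S_f^J(Q;X)-S_F^J(Q;X)\ll M^JX^{B(J+1)-A}F(X).
\]
Since $\lambda\le X^{O(1)}$, this is absorbed in the error term when $A$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Let $Q(r)=ar^2+br-\mu$. Then $Q\in\cQ_2$ and $S_f(a,b;X)=S_f^0(Q;Y)$. Choose $r_0\in\nb$ with $Q(r_0)=0$. The second difference of $Q$ is $2a$, so $Q(r)\ge as(s-1)$ for $r\in\nb$ with $|r-r_0|=s$. Hence $Q(r)\le Y$ has at most $3+2\sqrt{Y/a}$ solutions. Now apply Theorem \ref{thF} with $J=0$ and the function $F$ of Lemma \ref{lemF}, for which $\lambda(Y)\asymp\sqrt Y$. The last assertion is Lemma \ref{lemth}(iii).
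\end{proof}

\begin{remark}\label{rema}
Let $Y_i\to\infty$ be sufficiently sparse, and let $a_i>0$ satisfy $a_iY_i^A\to0$ for every $A$. Increase $F$ by $a_i^{1/2}F(Y_i)$ at the points $Y_i-a_i(r^2-1)$ with $r\le a_i^{-1/2}$ even. The new function has the same expansion \eqref{fdef}, but its sum with $(a,b,X)=(a_i,0,Y_i+a_i)$ has changed by $-(\frac12+o(1))F(Y_i)$. So Theorem \ref{thD} fails in general once $a$ is smaller than every power of $1/Y$.
\end{remark}

\section{The proof of Theorem \ref{thG}}\label{sec4}

\subsection{Differences and a decay estimate}

Put $a=k-\frac12$ and $b=m-\frac12$, so that $\ell=n-a-b$. For $\mathbf s\in[0,1]^J$ put
\[
\sigma=s_1+\dots+s_J,\qquad Q_\sigma(r)=ar^2+(b+\sigma)r,\qquad \widetilde Q_\sigma=Q_\sigma-a-b .
\]
Both polynomials lie in $\cQ_2$ and have $M=1$. Let $F$ be smooth and vanish for $x\le-1$. We write each difference of step $r$ in \eqref{Idef} as an integral, as is done for $J=1$ in \cite{MS,MSZ}. This gives
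\begin{equation}\label{int}
I_k^J(F;m,n)=\int_{[0,1]^J}S^J_{F^{(J)}}(Q_\sigma;n)\,d\mathbf s=\int_{[0,1]^J}S^J_{F^{(J)}}(\widetilde Q_\sigma;\ell)\,d\mathbf s .
\end{equation}
For $J=0$ there is no integration and $\sigma=0$. By Lemma \ref{lemth}(i), for $0<z\le1$,
\begin{equation}\label{Tpsi}
T_{\widetilde Q_\sigma,J}(z)=e^{-\sigma z}\Psi_J(az,(b+\sigma)z)=\Psi_J\big(az,(b+\tfrac J2)z\big)+O(z)=\Psi_J(kz,mz)+O(z).
\end{equation}

For the rest of this section, $\delta_n$ is as in Theorem \ref{thG}. Then $1/\delta_n=o(n)$, and $\delta_{n+y}\sim\delta_n$ uniformly for $|y|\le V/\delta_n$, for each $V>0$. We consider sequences $W$ such that
\begin{equation}\label{gamma}
W(n-y)\sim e^{-y\delta_n}W(n)\quad\text{uniformly for }0\le y\le V/\delta_n,\text{ for each }V>0.
\end{equation}
This is a discrete form of de Haan's class $\Gamma$ \cite[Section 3.10]{BGT}. The next estimate is of a standard type for that class.

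\begin{lemma}\label{potter}
Let $W(n)>0$ for $n\ge0$, and assume \eqref{gamma}. For each $A>0$ and all large $n$,
\[
W(n-y)\ll_A(1+y\delta_n)^{-A}W(n)\qquad(0\le y\le n).
\]
\end{lemma}

\begin{proof}
Put $n'=n-\lceil1/\delta_n\rceil$. Choose $n_*$ so that for $n\ge n_*$ we have $n'\ge0$, $\delta_n\le1$ and
\[
W(n')\le\tfrac12W(n),\qquad\max_{n'\le x\le n}W(x)\le2W(n),\qquad 1/\delta_{n'}\le2^{1/A}/\delta_n .
\]
Start at $n_0=n\ge n_*$ and set $n_{i+1}=n_i'$ until $n_I<n_*$. Then $W(n_i)\le2^{-i}W(n)$ and $(n-n_i)\delta_n\ll2^{i/A}$. So for $n_{i+1}\le x\le n_i$,
\[
W(x)\ll2^{-i}W(n),\qquad1+(n-x)\delta_n\ll2^{i/A}.
\]
The same bounds hold with $i=I$ for $0\le x\le n_I$, because $n_I<n_*$.
\end{proof}

If $f$ satisfies \eqref{gamma}, then so does $W_j(n)=\delta_n^jf(n)$. We alter finitely many values so that $W_j(n)>0$ for all $n\ge0$.

\subsection{Sufficiency}

Fix $J$, put $K=2J+1$, and assume (a) for $j\le K$. The case $j=1$ gives $\log(f(n)/f(n-1))\sim\delta_n$, so $f$ satisfies \eqref{gamma}. Since $\nabla^Kf\sim W_K$ and $W_K(n-1)\sim W_K(n)$, we also have $\nabla^{K+1}f=o(W_K)$.

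We interpolate $f$ smoothly. Let $\Pi_n$ be the polynomial of degree at most $K$ that agrees with $f$ at $n-K,\dots,n$. Then
\[
\Pi_n^{(K)}=\nabla^Kf(n),\qquad\Pi_n(x)-\Pi_{n-1}(x)=\binom{x-n+K}{K}\nabla^{K+1}f(n).
\]
Fix a smooth $\chi$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$, and put
\[
F(x)=\Pi_n(x)-\chi(n-x)\big(\Pi_n(x)-\Pi_{n-1}(x)\big)\qquad(n-1\le x\le n).
\]
Near each integer $n$ we have $F=\Pi_n$. So $F$ is smooth, agrees with $f$ on $\zb$, and vanishes for $x\le-1$. On $[n-1,n]$,
\[
F^{(K)}(x)=\nabla^Kf(n)+O\left(|\nabla^{K+1}f(n)|\right)=(1+o(1))W_K(n).
\]

Put $g_\ell(t)=F^{(J)}(\ell-t/\delta_\ell)/W_J(\ell)$. For large $\ell$,
\[
(-1)^{J+1}g_\ell^{(J+1)}(t)=F^{(K)}(\ell-t/\delta_\ell)/W_K(\ell).
\]
By \eqref{gamma} this tends to $e^{-t}$ for each $t\ge0$, and by Lemma \ref{potter} it is $O((1+t)^{-J-2})$. Dominated convergence gives $\|g_\ell-e^{-t}\|_{J+1}\to0$. Apply Proposition \ref{key} to $g_\ell-e^{-t}$ and the polynomial $\delta_\ell\widetilde Q_\sigma$. By \eqref{int},
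\[
\frac{I_k^J(f;m,n)}{W_J(\ell)}=\int_{[0,1]^J}T_{\widetilde Q_\sigma,J}(\delta_\ell)\,d\mathbf s+o(1)
\]
uniformly in $k$ and $m$. With \eqref{Tpsi}, this is the formula in (c).

For fixed $k$ and $m\le V/\delta_n$ we have $W_J(\ell)\sim e^{-m\delta_n}W_J(n)$ and $\Psi_J(k\delta_\ell,m\delta_\ell)=e^{m\delta_n}\Lambda_J(m\delta_n)+o(1)$. Thus (a) implies both (b) and (c).

\subsection{Necessity}

Assume (c). Keep $\ell$ fixed and let $m\to\infty$. Then $I_k^J(f;m,n)=\nabla^Jf(\ell)$ for large $m$, and $\Psi_J\to1$. This gives (a).

Now assume (b). Shifting $r$ by one in \eqref{Idef} gives the identity
\[
f(\ell)=I_k^0(f;m,n)+I_k^0(f;m+2k-1,\ell).
\]
For $y=m\delta_n\le V$, it follows that $f(\ell)=f(n)(\Lambda_0(y)+o(1))+f(\ell)(\Lambda_0(y)+o(1))$. That is, $f(\ell)\sim e^{-y}f(n)$. Comparing $m=0$ with $m=1$ also gives $f(n-1)\sim f(n)$. Hence $f$ satisfies \eqref{gamma}.

Fix $J\ge1$ and $V\ge1$. For large $\ell$ take $m=\lceil V/\delta_\ell\rceil$ and $n=\ell+k+m-1$. By (b) and \eqref{gamma},
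\[
I_k^J(f;m,n)=W_J(\ell)\left(e^V\Lambda_J(V)+o(1)\right).
\]
In \eqref{Idef} write $1-q^r=(1-q)(1+q+\dots+q^{r-1})$. The term $r=1$ contributes $\nabla^Jf(\ell)$. A term $r\ge2$ contributes, up to sign, a sum of $r^J$ values of $\nabla^Jf$ at arguments at most $\ell-(r-1)m$. Put $B_\ell=\max_{0\le x<\ell}|\nabla^Jf(x)|/W_J(x)$. Lemma \ref{potter} with $A=J+2$ gives
\[
\left|\frac{\nabla^Jf(\ell)}{W_J(\ell)}-e^V\Lambda_J(V)\right|\le C\,V^{-J-2}B_\ell+o(1),
\]
with $C$ independent of $V$. Choosing one $V$ with $CV^{-J-2}\le\frac12$, we get $B_{\ell+1}\le\max(B_\ell,\frac12B_\ell+O(1))$. So $B_\ell$ is bounded. Now let $\ell\to\infty$ and then $V\to\infty$. Since $e^V\Lambda_J(V)\to1$, this proves (a).

\subsection{The number $2J+1$ is best possible}

Let $\delta_n=\pi/\sqrt{6n}$. By Lemma \ref{lemF} and \eqref{rough}, $p$ satisfies (a), and hence (c). Fix a smooth $\omega\ge0$, not identically zero, with compact support in $(1,2)$. For each sufficiently large power $\nu$ of $4$ put
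\[
E(\nu-t)=\delta_\nu^{J+1/2}p(\nu)\,\omega(\delta_\nu t)\sin\big(\pi\sqrt{2t}\big)\qquad(1\le\delta_\nu t\le2).
\]
Let $E=0$ outside these blocks, and let $f=p+E$ on $\zb$. On the block belonging to $\nu$ we have $p(n)\asymp p(\nu)$ and $E^{(j)}\ll\delta_\nu^{J+(j+1)/2}p(\nu)$. This is $o(\delta_\nu^jp(\nu))$ for $j\le2J$. So $f$ satisfies (a) for $j\le2J$, and $f(n)=p(n)(1+O(n^{-J/2-1/4}))$.

With $t_{r,i}=r(r-1)/2+ir$ we have
\[
I_1^J(E;0,\nu)=\sum_{r\ge1}\sum_{i=0}^J(-1)^{r+i-1}\binom JiE(\nu-t_{r,i}).
\]
Since $2t_{r,i}=(r+i-\frac12)^2+O(1)$, we get $\sin(\pi\sqrt{2t_{r,i}})=(-1)^{r+i-1}+O(1/r)$. So all terms from the block of $\nu$ are nonnegative, and $\gg\delta_\nu^{-1/2}$ of them are $\gg\delta_\nu^{J+1/2}p(\nu)$. The earlier blocks contribute $O(\sqrt\nu\,p(\nu/4))$, which is negligible. Thus $I_1^J(E;0,\nu)\gg\delta_\nu^Jp(\nu)$. Since $f(\nu)=p(\nu)$ and $p$ satisfies (c), the formula in (c) fails for $f$. This completes the proof of Theorem \ref{thG}.\qed

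\section{The proof of the remaining results}\label{sec5}

In this section $F$ is the function given by Lemma \ref{lemF}.

\subsection{The proof of Theorem \ref{thA}}

\subsubsection{The formula \eqref{eqA}}
Put $w=3u+v$, so that $w\ge(n-\ell)\delta$ and $u,|v|\le w$.

Suppose that $\ell\le n/2$. The terms $r\ge2$ in \eqref{Idef} involve $f$ only at arguments at most $\ell-(3k+m-2)\le2\ell-n-1<0$. Hence $I_k^J(f;m,n)=\nabla^Jf(\ell)$. Also $\Psi_J(u,v)=1+O(e^{-n\delta/2})$, so \eqref{eqA} holds.

Suppose that $\ell>n/2$. Only $O(\sqrt\ell)$ values of $r$ contribute, and all arguments are at most $\ell$. By \eqref{rough}, replacing $f$ by $F$ costs $O(n^{-A}F(\ell))$ for every $A$. Likewise
\begin{equation}\label{first}
\nabla^Jf(\ell)=\int_{[0,1]^J}F^{(J)}(\ell-\sigma)\,d\mathbf s+O(n^{-A}F(\ell))=F^{(J)}(\ell)(1+O(\delta)).
\end{equation}
Put $\tau=\sqrt{n/\ell}\in[1,\sqrt2]$, so that $\tau\delta=\beta/(2\sqrt\ell)$. Apply Theorem \ref{thF} with $P=1$ to $F^{(J)}$ in the last expression of \eqref{int}. With \eqref{Tpsi} this gives
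\[
I_k^J(f;m,n)=F^{(J)}(\ell)\left(\Psi_J(\tau u,\tau v)+O(\delta)\right).
\]
Now $\tau-1\ll(n-\ell)/n\ll\delta w$. By Lemma \ref{lemth}(i),
\[
\Psi_J(\tau u,\tau v)-\Psi_J(u,v)\ll\delta w^2e^{-w}\ll\delta .
\]
This proves \eqref{eqA}. By Lemma \ref{lemth}(iii) it also proves \eqref{eqA2}, except when $J=2$ and $u,v\le1$.

\subsubsection{The second term}
Let $u$ and $v$ be bounded. Write $\cD_jH(u,v)=\partial_z^j\big|_{z=1}H(zu,zv)$, and let $C_1,C_2$ be the coefficients in \eqref{C12} at $X=n$. Apply Theorem \ref{thF} with $P=2$ to $F^{(J)}$ in the middle expression of \eqref{int}, where $T_{Q_\sigma,J}(z)=\Theta_J(az,(b+\sigma)z)$. Since $(b+\sigma)\delta=v+(\sigma-J/2)\delta$ and $\sigma-J/2$ has mean zero,
\[
\frac{I_k^J(f;m,n)}{F^{(J)}(n)}=(1+C_1\cD_1+C_2\cD_2)\Theta_J(u,v)+O(\delta^2).
\]
By Taylor's formula and Lemma \ref{lemshift} with $N=3$, for $0\le\delta t\ll1$,
\[
F^{(J)}(n-t)/F^{(J)}(n)=e^{-\delta t}\left(1-C_1\delta t+C_2(\delta t)^2\right)+O(\delta^2).
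\]
Inserting this in the integral in \eqref{first} gives
\[
\frac{\nabla^Jf(\ell)}{F^{(J)}(n)}=(1+C_1\cD_1+C_2\cD_2)e^{-u-v}+O(\delta^2).
\]
Divide, using $\Theta_J=e^{-u-v}\Psi_J$ and $C_1,C_2\ll\delta$. We obtain
\begin{equation}\label{second}
\mathcal E:=\frac{I_k^J(f;m,n)}{\nabla^Jf(\ell)}-\Psi_J=\big(C_1-2(u+v)C_2\big)\cD_1\Psi_J+C_2\cD_2\Psi_J+O(\delta^2).
\end{equation}

Now let $J=2$ and $u,v\le1$. Then $v\ge\delta/2$, and $\cD_j\Psi_2=u^j\partial_u^j(e^u\kappa(u))+O(v)$. Lemma \ref{lemth}(ii) gives $\kappa^{(j)}(u)\ll u^{-2j}\kappa(u)$, so
\begin{equation}\label{E2}
\mathcal E=C_2e^uu^2\kappa''(u)+O\left(\delta u^{-1}\kappa(u)+\delta v\right)\ll\delta\left(u^{-2}\kappa(u)+v\right).
\end{equation}
If $u\ge1/\log n$, then $u^{-2}\le\log^2n$. If $u<1/\log n$, then $u^{-2}\kappa(u)\ll e^{-1/u}\le1/n\ll v$. Since $\Psi_2\asymp\kappa(u)+v$, this completes the proof of \eqref{eqA2}. It also shows that the factor $\log^2n$ can be omitted when $u<1/\log n$.

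\subsubsection{The error terms are sharp}
Take $m=0$, and choose $k$ so that $u\to u_0>0$. By \eqref{second} and \eqref{C12},
\[
\beta\sqrt n\,\mathcal E\to(u_0-2\alpha-J)u_0\,\partial_u\Psi_J(u_0,0)-\tfrac12u_0^2\,\partial_u^2\Psi_J(u_0,0).
\]
As $u_0\to\infty$ the right side is asymptotic to $15\cdot2^{J-1}u_0^2e^{-3u_0}$. So it is nonzero for large $u_0$, and the errors $O(n^{-1/2})$ are attained.

For $J=2$ take $m=0$ and $u\sim10/\log n$. Then $\kappa(u)=n^{-\pi^2/40+o(1)}$, so $v=o(\kappa(u))$ and $\Psi_2\sim\kappa(u)$. By \eqref{E2} and Lemma \ref{lemth}(ii), $\mathcal E/\Psi_2\sim\pi^4C_2/(16u^2)$. This has exact order $n^{-1/2}\log^2n$.\qed

\subsection{The proof of Theorem \ref{thB}}

Let $J\le2$, and suppose that $t=n-\ell=O(n^{3/4})$. By \eqref{first} and \eqref{fdef},
\[
\nabla^Jf(\ell)\sim\delta^Jf(n)\exp\left(-\delta t-\tfrac18\beta t^2n^{-3/2}\right).
\]
Since $\delta t=u+v+O(\delta)$, formula \eqref{eqA2} gives
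\begin{equation}\label{quot}
\frac{I_k^J(f;m,n)}{\delta^Jf(n)\Lambda_J(v)}\sim\exp\Big(-\frac{\beta t^2}{8n^{3/2}}\Big)\frac{\Theta_J(u,v)}{\Lambda_J(v)}.
\end{equation}
We claim that, for $u\le1$ and all $m\ge0$,
\begin{equation}\label{ratio}
\frac{\Theta_J(u,v)}{\Lambda_J(v)}=\begin{cases}1+O(u),&J=0,1,\\ 1+\kappa(u)/\Psi_2(0,v)+O(u),&J=2.\end{cases}
\end{equation}
If $v<0$, then $J=m=0$ and $|v|\le u$, so numerator and denominator are both $\frac12+O(u)$. If $v\ge0$, the quotient is $e^{-u}\Psi_J(u,v)/\Psi_J(0,v)$, and the cases $J=0,1$ follow from Lemma \ref{lemth}. For $J=2$ we have $\Psi_2(0,v)\asymp\min(1,v)$. Moreover $\Psi_2(0,0)=0$, and $\partial_u\Psi_2$ and $\partial_u\partial_v\Psi_2$ are bounded. Hence
\[
\Psi_2(u,v)-\Psi_2(0,v)-\Psi_2(u,0)\ll u\min(1,v),
\]
which proves \eqref{ratio}. For fixed $k$, the right side of \eqref{ratio} is $1+O(\delta)$. Together with the observation after \eqref{E2}, this proves Remark \ref{remfix}.

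Put $u_n=(k_n-\frac12)\delta$. We show that \eqref{law} holds uniformly if and only if
\begin{equation}\label{cond}
m_n=o(n^{3/4}),\qquad u_n\to0,\qquad\text{and, when }J=2,\quad\kappa(u_n)=o(\delta).
\end{equation}
These conditions suffice by \eqref{quot} and \eqref{ratio}, since $\kappa$ increases near $0$ and $v\ge\delta/2$ when $J=2$.

Conversely, suppose that $m_n\ge\varepsilon n^{3/4}$ along a subsequence. For $k=1$ and $m=\lfloor\varepsilon n^{3/4}\rfloor$, the quotient \eqref{quot} tends to $e^{-\beta\varepsilon^2/8}\ne1$.

Suppose next that $u_n\not\to0$. Along a subsequence we may take $m=0$ and $u\to u_0$, for any sufficiently small $u_0>0$. By \eqref{origin} and Lemma \ref{lemth}(ii),
\[
\Theta_0(u_0,0)=\tfrac12(1-\theta(u_0)),\qquad\Theta_1(u_0,0)=\tfrac14+\tfrac18u_0+O(u_0^2),\qquad\Theta_2(u_0,0)>0 .
\]
These differ from $\Lambda_J(0)=\frac12,\frac14,0$ respectively, so \eqref{quot} does not tend to $1$. Finally, if $J=2$ and $u_n\to0$, then the choice $k=k_n$, $m=0$ in \eqref{ratio} forces $\kappa(u_n)=o(\delta)$.

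It remains to rewrite \eqref{cond} for $J=2$. Put $x=\pi^2/(2u_n)=2\pi^2\sqrt n/(\beta(2k_n-1))$. As $u_n\to0$ we have $\kappa(u_n)^2\asymp x^5e^{-x}$. So the last two conditions in \eqref{cond} say that $x\to\infty$ and $x-5\log x-\log n\to+\infty$. This and the condition $x-\log n-5\log\log n\to+\infty$ each force $x\ge\log n$ eventually. The two expressions differ by $O(1)$ when $\log n\le x\le2\log n$, and both tend to infinity when $x>2\log n$. So the two conditions are equivalent.\qed

\subsection{The proof of Theorem \ref{thC}}

Let $F$ belong to $f=p_c$. By \eqref{lerch}, $a_{\mathbf m,c}(n)$ is a signed sum of $O(\ell^{d/2})$ values of $p_c$ at arguments between $0$ and $\ell$. Use \eqref{rough}, and write the differences as integrals as in \eqref{int}. Up to an error $O(\ell^{-A}F(\ell))$, we find that $a_{\mathbf m,c}(n)$ equals
\[
\int_{[0,1]^d}\sum_{r_1,\dots,r_d\ge1}\bigg(\prod_{i=1}^d(-1)^{r_i-1}r_i\bigg)g\big(Q_1(r_1)+\dots+Q_d(r_d)\big)\,d\mathbf s ,
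\]
where $g(t)=F^{(d)}(\ell-t)$ and $Q_i(r)=\frac12r(r-1)+|m_i|(r-1)+s_ir$. These polynomials lie in $\cQ_2$ and have $M(Q_i)=1$.

Apply Lemma \ref{taylor} with $K=N=2d$, and Lemma \ref{lemshift} to $F^{(d)}$. The Taylor terms with $1\le j<2d$ and the remainder all have norm $O(\delta g(0))$. Therefore
\[
\|g-g(0)e^{-\delta t}\|_{2d}\ll\delta g(0).
\]
By Corollary \ref{multi}, we may replace $g(t)$ by $g(0)e^{-\delta t}$ at a cost of $O(\delta g(0))$. The sum then factors. By \eqref{Tpsi} and Lemma \ref{lemth}(i), its $i$-th factor is
\[
T_{Q_i,1}(\delta)=\Psi_1(0,|m_i|\delta)+O(\delta)=\big(1+e^{-|m_i|\delta}\big)^{-2}+O(\delta).
\]
The main term here lies in $[\frac14,1]$, and $g(0)=\delta^dp_c(\ell)(1+O(\delta))$. The theorem follows.\qed

\end{document}
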